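# Glueability column by column: a short proof of the criterion for inverting the Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerrieri, Pellissier and Tortora de Falco proved that a set of resource proof-structures lies in the Taylor expansion of a MELL proof-structure exactly when it is *glueable*, that is, when it can be rewritten to the empty structure. Their proof shows that the Taylor expansion is a natural transformation between two rewriting systems. We give a direct proof that rewrites resource structures only and uses only the ordinary Taylor expansion. It covers infinite sets, cuts and non-atomic axioms at once.

## 1 Introduction

**The inverse Taylor expansion problem.** In multiplicative-exponential linear logic (MELL, [5]), the parts of a proof that may be duplicated or discarded are enclosed in boxes. The Taylor expansion [3, 4] replaces each box, recursively, by finitely many copies of its content. It thus turns one MELL proof-structure into a set of box-free *resource* proof-structures. The inverse problem asks when a given set of resource proof-structures is included in a single such expansion.

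For finite sets of resource λ-terms, a binary coherence relation gives the answer [4]. No such relation exists for proof-structures. Pagani and Tasson [9] gave a decision procedure for finite sets of cut-free structures with atomic axioms.

**Glueability.** Guerrieri, Pellissier and Tortora de Falco [7] removed these three restrictions. They defined rules that dismantle all the elements of a set simultaneously, and showed that the set lies in a Taylor expansion if and only if it can be dismantled completely. They derive this from a naturality theorem, by which rewritings of resource structures and rewritings of MELL structures simulate each other. The journal version [8] revises the syntax and adds further results, and it keeps naturality as the method of proof.

We prove the criterion of [7] without this simulation (Theorems 9 and 10). The definitions come from [7], but none of its results is used.

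## 2 Outline and technical issues

**Columns.** The rules act on sets of *lists* of structures. When a box with zero copies is opened, its missing content is represented by a *daimon*, a placeholder that accepts every later rule. A simulation must reproduce on the MELL side even the steps that act on daimons alone. This is the source of most of the machinery in [7].

The criterion asks for less: only that *some* MELL proof-structure exist. So we write the lists as the rows of an array, ignore the daimons, and ask that each *column* be included in some Taylor expansion. This property propagates backwards along every rule (Proposition 7). An empty column needs no argument. In a non-empty column, any one element shows that the required MELL construction is defined.

**What is saved.** We need none of the following ingredients of [7]:

- MELL quasi-proof-structures with unrestricted daimons, their rewriting system and its co-functionality;
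- the filled and η-filled Taylor expansions;
- the naturality squares, and the additional argument that controls where daimons end up;
- a change of rules to accommodate non-atomic axioms.

Two elementary facts remain. Lemma 4 is the familiar inductive description of the Taylor expansion (see e.g. [2, 9]). Lemma 5 plays the role of the termination argument of [7, §4], with an integer in place of its nested multiset order. Pooling the copies of a box before recursing is an idea that already underlies the coherence relation of [4].

**Reading the statement.** Two conventions are necessary for the criterion to hold.

First, the set must be non-empty, since the empty set rewrites only to itself.

Second, contraction on a *resource* structure may produce a ?-cell with no inputs. This is how the rule is used in [7, Appendix A]. To see that it is needed, take two boxes, each containing an axiom, whose $X^\perp$ outputs enter a common ?-cell. The expansion with one copy of each box admits only exchanges and a contraction. In the expansion with no copies, the cell to be contracted has no inputs.

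## 3 Proof-structures and their Taylor expansion

**Formulae and proof-structures.** Formulae are generated by

$$A,B ::= X \mid X^\perp \mid \mathbf 1 \mid \bot \mid A\otimes B \mid A\mathbin{⅋}B \mid {!A} \mid {?A},$$

with the usual involutive negation. We write $\Delta$ for a list of formulae, and $?\Delta$ for the same list with each formula prefixed by $?$.

**Definition 1.** A *module* is a finite directed graph whose vertices, called *cells*, and edges are labelled as follows.

| cell | inputs | outputs |
|---|---|---|
| ax | none | $A,\ A^\perp$ |
| cut | $A,\ A^\perp$ | none |
| $\mathbf 1$ (resp. $\bot$) | none | $\mathbf 1$ (resp. $\bot$) |
| ⊗ (resp. ⅋) | $A,\ B$, ordered | $A\otimes B$ (resp. $A\mathbin{⅋}B$) |
| ? (resp. !) | $n\ge 0$ edges labelled $A$, unordered | $?A$ (resp. $!A$) |
| ✠ (daimon) | none | any |

Every edge has a source. The edges without a target are the *conclusions*. They are totally ordered, and the list of their formulae is the *type* of the module.

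A *resource proof-structure* is a module without daimons.

A *MELL proof-structure* is a module together with a finite rooted tree and a map $\mathsf{box}$ from cells to nodes of the tree, such that:

- **(B1)** the sources of the conclusions lie at the root;
- **(B2)** if an edge goes from $u$ to $v$, then either $\mathsf{box}(v)=\mathsf{box}(u)$, or $v$ is a !- or ?-cell and $\mathsf{box}(v)$ is a proper ancestor of $\mathsf{box}(u)$;
- **(B3)** each !-cell $v$ has exactly one input, whose source lies at a child of $\mathsf{box}(v)$, and this gives a bijection from the !-cells to the non-root nodes;
- **(B4)** a daimon is the only cell at its node, and that node is not the root.

Structures are taken up to isomorphism, and $\varepsilon$ is the structure with no cells. The cells at the root are the *surface* cells. By (B3), every MELL proof-structure other than $\varepsilon$ has one.

The reader may either require all axioms to be atomic or allow arbitrary ones. Sections 3–6 hold word for word in both settings.

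**The Taylor expansion.** We spell out the pullback definition of [6, 7], which is based on Boudes's thick subtrees [1].

**Definition 2.** Let $R$ be a MELL proof-structure with tree $\mathcal F$. A *thick subtree* for $R$ is a finite rooted tree $\sigma$ with a map $h\colon\sigma\to\mathcal F$ that sends the root to the root, and the children of each $x$ to children of $h(x)$.

The module $R_\sigma$ has a copy $(u,x)$ of the cell $u$ for each $x$ with $h(x)=\mathsf{box}(u)$. This copy has an output $(e,x)$ for each output $e$ of $u$. If $e$ enters $v$, then $(e,x)$ enters $(v,y)$, where $y$ is the unique ancestor of $x$, possibly $x$ itself, with $h(y)=\mathsf{box}(v)$. Labels and orders are inherited from $R$.

The *Taylor expansion* $\mathcal T(R)$ is the set of all the $R_\sigma$.

A surface cell has exactly one copy in $R_\sigma$. Hence:

> **(S)** Each element of $\mathcal T(R)$ has the type of $R$, and its $i$-th conclusion comes from a cell with the same label as in $R$.

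## 4 Means of construction: building MELL proof-structures

**Definition 3.** A *constructor* $f$ builds a module $f(\rho_1,\dots,\rho_m)$ from $m\le 2$ modules, according to one line of the following table.

| name | type of the result | types of the arguments | effect |
|---|---|---|---|
| exc | $\Delta,A,B,\Delta'$ | $\Delta,B,A,\Delta'$ | swap two adjacent conclusions |
| mix | $\Delta,\Delta'$ | $\Delta$ and $\Delta'$, both non-empty | take the disjoint union |
| ax, $\mathbf 1$, $\bot$, $?_w$ | $(A,A^\perp)$, $(\mathbf 1)$, $(\bot)$, $(?A)$ | none | create one cell without inputs |
| cut | $\Delta$ | $\Delta,A,A^\perp$ | plug the last two conclusions into a new cut |
| ⊗ (likewise ⅋) | $\Delta,A\otimes B$ | $\Delta,A,B$ | plug the last two conclusions into a new ⊗-cell |
| $?_d$ | $\Delta,?A$ | $\Delta,A$ | plug the last conclusion into a new ?-cell |
| $?_c$ | $\Delta,?A$ | $\Delta,?A,?A$ | merge the ?-cells of the last two conclusions |

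*Merging* ?-cells means replacing them by one ?-cell that receives all their inputs. So $?_c$ is defined only if the last two conclusions are outputs of ?-cells.

Constructors also apply to MELL proof-structures: new cells are put at the root, and mix identifies the two roots.

**Boxes.** A module of type $(?\Delta,A)$ is *boxable* if its conclusions $?\Delta$ are outputs of ?-cells, which we call its *doors*. We use three constructions of type $(?\Delta,!A)$.

- Let $\rho_1,\dots,\rho_n$ be boxable modules of type $(?\Delta,A)$. To form $\mathsf{bag}(\rho_1,\dots,\rho_n)$, take their disjoint union, merge the $n$ doors at each position of $?\Delta$, and plug the $n$ last conclusions into a new !-cell. For $n=0$, the module $\mathsf{bag}()$ has one ?- or !-cell without inputs for each conclusion.
- Let $R$ be a boxable MELL proof-structure. To form $\mathsf{prom}(R)$, plug the last conclusion into a new !-cell, add a new root as parent of the old one, and put the !-cell and the doors at the new root.
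- The *daimon box* has a tree with two nodes. The child holds a daimon with outputs $\Delta,A$. Each output in $\Delta$ enters its own ?-cell at the root, and the last output enters a !-cell at the root.

The constructors and $\mathsf{prom}$ preserve (B1)–(B4), and the daimon box satisfies them.

**Lemma 4 (expansion).**

1. *Let $f$ be a constructor and $\rho_i\in\mathcal T(R_i)$ for $1\le i\le m$. Then $f(R_1,\dots,R_m)$ is defined if and only if $f(\rho_1,\dots,\rho_m)$ is. In that case*
$$\mathcal T(f(R_1,\dots,R_m))=\{f(\pi_1,\dots,\pi_m)\mid \pi_i\in\mathcal T(R_i)\}.$$
2. *Let $\rho\in\mathcal T(R)$. Then $R$ is boxable if and only if $\rho$ is. In that case*
$$\mathcal T(\mathsf{prom}(R))=\{\mathsf{bag}(\pi_1,\dots,\pi_n)\mid n\ge0,\ \pi_j\in\mathcal T(R)\}.$$
3. *The Taylor expansion of a daimon box has exactly one daimon-free element, $\mathsf{bag}()$.*

*Proof.* Both equivalences follow from (S).

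(1) The case $m=0$ is immediate. A unary $f$ leaves the tree unchanged and touches only surface cells and conclusions. These are copied exactly once, so $f(R_1)_\sigma=f((R_1)_\sigma)$. For mix, a thick subtree is a pair of thick subtrees, for $R_1$ and for $R_2$, with their roots identified. It yields the disjoint union of the two expansions.

(2) A thick subtree $\sigma$ for $\mathsf{prom}(R)$ is a root carrying $n\ge0$ thick subtrees $\sigma_1,\dots,\sigma_n$ for $R$. The doors and the new !-cell have one copy each, which receives all the copies of their inputs. The other cells are copied as in the disjoint union of the $R_{\sigma_j}$. Thus $\mathsf{prom}(R)_\sigma=\mathsf{bag}(R_{\sigma_1},\dots,R_{\sigma_n})$.

(3) Taking $n$ copies of the child gives $n$ daimons, and $n=0$ gives $\mathsf{bag}()$. ∎

The *weight* of a MELL proof-structure is $\sum_v (1+d(v)^2)$, where $v$ ranges over its cells and $d(v)$ is the number of inputs of $v$.

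**Lemma 5 (decomposition).** *Up to the order of its conclusions, every MELL proof-structure $R\neq\varepsilon$ is a daimon box, or $f(R_1,\dots,R_m)$ for a constructor $f$, or $\mathsf{prom}(R_1)$, where the $R_i\ne\varepsilon$ are MELL proof-structures of smaller weight.*

*Proof.* We use the first case that applies.

*Case 1: some conclusion is the output of a ?-cell with $d\ge2$ inputs.* Split this cell into two, with $1$ and $d-1$ inputs. This gives $R={?_c}(R_1)$, and the weight drops by $2d-3>0$.

*Case 2: some edge joins two surface cells.* Choose such an edge with a formula of maximal size, and let $v$ be its target. By (B3), $v$ is not a !-cell. If $v$ has an output, that output carries a larger formula, and by (B2) it could only enter a surface cell. So it is a conclusion.

Therefore $v$ is a cut, a ⊗-cell, a ⅋-cell or, since Case 1 fails, a ?-cell whose only input is the chosen edge. In each case all its inputs come from surface cells. Deleting $v$ leaves a MELL proof-structure $R_1$ with $R=f(R_1)$.

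*Case 3: every output of a surface cell is a conclusion.* The inputs of surface cells then come from non-surface cells. By (B2), (B3) and the failure of Case 1, a surface cell with inputs is a !- or ?-cell with exactly one input.

Partition the cells into *pieces*. Each surface cell without inputs is a piece. For each child $c$ of the root, the cells in the subtree of $c$ form a piece together with the surface cells they feed. By (B2), no edge joins two pieces. Each piece is a MELL proof-structure with at least one conclusion.

If there are several pieces, $R$ is the mix of one of them with the rest. If $R$ is a single cell, it is ax, $\mathbf 1$, $\bot$ or $?_w$, by (B3) and (B4). Otherwise the root has a single child $c$, and the surface consists of one !-cell and some unary ?-cells.

If $c$ holds a daimon, then $c$ is a leaf by (B4) and (B3), so $R$ is a daimon box. If it does not, delete the surface !-cell, move the surface ?-cells to $c$, and make $c$ the root. This gives a boxable MELL proof-structure $R_1$ with $R=\mathsf{prom}(R_1)$. ∎

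## 5 Unwinding resource quasi-proof-structures, column by column

**The rules.** A *quasi-proof-structure* is here a finite list of *components*, each of which is a resource proof-structure other than $\varepsilon$ or a lone daimon. These are the only ones that the rules of [7] can reach from resource proof-structures. Its type is the list of the types of its components. We identify $\varepsilon$ with the empty list, and any other resource proof-structure with a list of length one.

A *step* selects one entry of such a type and replaces it by $m\le2$ entries $\Delta_1;\dots;\Delta_m$. There are three kinds of steps:

- each constructor $f$ gives a step, which replaces the type of its result by the types of its arguments;
- the step Box replaces $(?\Delta,!A)$ by $(?\Delta,A)$;
- the step ✠ deletes a non-empty entry, so that $m=0$.

The next definition puts into words the rules drawn in [7, §§4–5].

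**Definition 6.** A step $a$ acts on the selected component $\rho$ of a quasi-proof-structure and keeps the other components. It applies in the following cases, with the indicated *results*.

- **(R1)** $a$ is the step of $f$, and $\rho=f(\rho_1,\dots,\rho_m)$ is a resource proof-structure. There is one result, with $\rho_1;\dots;\rho_m$ in place of $\rho$.
- **(R2)** $a$ is Box, and $\rho=\mathsf{bag}(\rho_1,\dots,\rho_n)$ with $n\ge1$. There is a result for each $j$, with $\rho_j$ in place of $\rho$.
- **(R3)** $\rho$ is a daimon, or $a$ is Box and $\rho=\mathsf{bag}()$. There is one result, with daimons of types $\Delta_1;\dots;\Delta_m$ in place of $\rho$.

Let $\Pi$ be a set, possibly infinite, of quasi-proof-structures of the same type. We write $\Pi\rightsquigarrow_a\Pi'$ if $a$ applies to every element of $\Pi$ and, for some choice of a decomposition for each element, $\Pi'$ is the set of all the results. We write $\rightsquigarrow^*$ for a finite sequence of steps.

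**Columns.** The $k$-th *column* of $\Pi$ is the set of resource proof-structures that occur as the $k$-th component of an element of $\Pi$. Daimons are left out. A set is *bounded by* a MELL proof-structure $R$ if it is included in $\mathcal T(R)$, and *bounded* if there is such an $R$. In particular, an empty column is bounded.

**Proposition 7 (gluing).** *If $\Pi\rightsquigarrow_a\Pi'$ and all the columns of $\Pi'$ are bounded, then so are all the columns of $\Pi$.*

*Proof.* Each element of $\Pi$ has at least one result, so the columns not selected by $a$ are also columns of $\Pi'$. Let $P$ be the selected column. We may assume $P\neq\emptyset$, so $a$ is not ✠. Let $P_1,\dots,P_m$ be the columns of $\Pi'$ that replace $P$, with $P_i\subseteq\mathcal T(R_i)$.

Suppose $a$ is the step of a constructor $f$. Every element of $P$ has the form $f(\rho_1,\dots,\rho_m)$ with $\rho_i\in P_i$. Since $P$ has an element, Lemma 4(1) shows that $f(R_1,\dots,R_m)$ is defined and bounds $P$.

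Suppose $a$ is Box. Every element of $P$ has the form $\mathsf{bag}(\rho_1,\dots,\rho_n)$ with all $\rho_j\in P_1$. If $n\ge1$ for some element, Lemma 4(2) shows that $R_1$ is boxable and that $\mathsf{prom}(R_1)$ bounds $P$. Otherwise $P=\{\mathsf{bag}()\}$, and the daimon box bounds $P$ by Lemma 4(3). ∎

Write $\mathsf{tl}(\Pi)$ for the set obtained by deleting the first component of every element of $\Pi$. This operation does not change the remaining columns.

**Proposition 8 (unwinding).** *Let $R\ne\varepsilon$ be a MELL proof-structure of type $\Delta$. Let $\Pi$ be a set of quasi-proof-structures whose common type has first entry $\Delta$. If $R$ bounds the first column of $\Pi$, then $\Pi\rightsquigarrow^*\mathsf{tl}(\Pi)$.*

*Proof.* We use induction on the weight of $R$. Exchanges preserve the weight and, by Lemma 4(1), the hypothesis. So we may assume that $R$ has exactly one of the forms in Lemma 5. All steps below select the first component.

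- *$R=f(R_1,\dots,R_m)$.* Apply the step of $f$. On resource components use (R1), with the decompositions given by Lemma 4(1). On daimons use (R3). The first $m$ columns of the resulting set are bounded by $R_1,\dots,R_m$. Applying the induction hypothesis $m$ times deletes these components and leaves $\mathsf{tl}(\Pi)$.
- *$R=\mathsf{prom}(R_1)$.* By Lemma 4(2), each first component is a daimon or a bag of elements of $\mathcal T(R_1)$. Apply Box, by (R2) or (R3). The new first column is bounded by $R_1$, and the induction hypothesis leads to $\mathsf{tl}(\Pi)$.
- *$R$ is a daimon box.* By Lemma 4(3), each first component is $\mathsf{bag}()$ or a daimon. Box turns all of them into daimons, and ✠ deletes these. ∎

## 6 Glueability of resource proof-structures

As in [7], a set $\Pi$ is *glueable* if its elements have a common type and $\Pi\rightsquigarrow^*\{\varepsilon\}$.

**Theorem 9 (glueability criterion).** *A non-empty set $\Pi$ of resource proof-structures is glueable if and only if $\Pi\subseteq\mathcal T(R)$ for some MELL proof-structure $R$.*

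*Proof.* Both sides hold for $\Pi=\{\varepsilon\}=\mathcal T(\varepsilon)$, so assume $\Pi\ne\{\varepsilon\}$.

Suppose $\Pi\rightsquigarrow^*\{\varepsilon\}$. The set $\{\varepsilon\}$ has no columns. Applying Proposition 7 backwards along the rewriting, we find that the only column of $\Pi$ is bounded. That column is $\Pi$ itself.

Suppose $\Pi\subseteq\mathcal T(R)$. Then $R\neq\varepsilon$, so $R$ has a surface cell and every element of $\Pi$ is a list of length one. By Proposition 8, $\Pi\rightsquigarrow^*\mathsf{tl}(\Pi)=\{\varepsilon\}$. ∎

## 7 Non-atomic axioms

**The same rules suffice.** Theorem 9 already covers arbitrary axioms, although naturality fails for them [7, §7]. For instance, a daimon of type $(!A^\perp,!A^\perp,?A)$ can be unwound by a contraction, exchanges, a mix and two axiom steps. Replaying this backwards on MELL structures would require applying $?_c$ to two outputs of axioms, which is undefined. Proposition 7 never meets this obstacle, because all the columns involved are empty.

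**The modified rules.** To restore naturality, [7, §7 and Appendix B] changes the rules and states the criterion for the modified system. That version follows from the same proof.

In the modified system, an output of a daimon component may pass through a unary ?-cell before becoming a conclusion. Call such a conclusion *marked*. Only (R3) changes:

- $?_c$ marks the two conclusions it creates;
- $?_d$ removes the mark, if any, of the conclusion on which it acts;
- ax, $\mathbf 1$, $\bot$, $?_w$ and ✠ require a daimon without marks;
- all other marks are carried along.

In [7], $?_c$ is drawn acting on an unmarked conclusion. We read it as applying to marked ones too, since otherwise a daimon could not follow the unwinding of a ?-cell with three inputs.

**Theorem 10 (the criterion for the η-rules).** *Theorem 9 also holds, with arbitrary axioms, for the modified rules.*

*Proof.* Columns omit all daimon components, marked or not. The proof of Proposition 7 does not depend on what happens to these components, so it is unchanged.

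In Proposition 8, add the following hypothesis: a conclusion that is marked in some first component is, in $R$, the output of a ?-cell with at least one input. This holds vacuously for a set of resource proof-structures.

The hypothesis passes from $R$ to the $R_i$. Indeed, the proof of Lemma 5 splits a ?-cell only into two cells that have inputs. It deletes a ?-cell only through $?_d$, which removes the mark. Otherwise it leaves each ?-cell above its conclusion.

Hence there are no marks when $R$ is ax, $\mathbf 1$, $\bot$ or $?_w$, and the corresponding step applies. When $R$ is a daimon box of type $(?\Delta,!A)$, apply Box, then $?_d$ to each conclusion of $?\Delta$, using exchanges. No mark remains, so ✠ applies. ∎

## 8 Conclusions and perspectives

**Removing the daimon boxes.** At the price of cuts, the structure $R$ in Theorem 9 can be chosen without daimons. Proposition 7 uses a daimon box only to bound $\{\mathsf{bag}()\}$. For this, $\mathsf{prom}(R')$ serves equally well, where $R'$ is the mix of input-free ?-cells for $?\Delta$ with any daimon-free structure of type $(A)$.

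Such a structure always exists, as observed in [8]. For a literal $\alpha$, take two axioms on $\alpha$, box one of them under a !-cell with output $!\alpha$, plug both $\alpha^\perp$ edges into one ?-cell, and cut that cell against the !-cell. All other formulae follow by the constructors and $\mathsf{prom}$.

**What columns forget.** Our argument ignores how a rewriting treats a box of which no copy was ever taken. The criterion does not depend on this information. The naturality theorem does, and so do the results of [8] on structures that are both cut-free and daimon-free, where filling such a box is a type inhabitation problem. We have not reproved those statements.
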